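\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm U(n)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\bs}{\backslash}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\trans}{\,{}^{\mathrm t}}
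\newcommand{\tha}{\tfrac12}
\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\va}{\bm a}\newcommand{\vb}{\bm b}\newcommand{\vc}{\bm c}
\newcommand{\vm}{\bm m}\newcommand{\vp}{\bm p}\newcommand{\vr}{\bm r}
\newcommand{\vv}{\bm v}\newcommand{\vw}{\bm w}\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}\newcommand{\vz}{\bm z}\newcommand{\vn}{\bm 0}
\newcommand{\veps}{\bm\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Limit laws for Siegel theta sums\\ via the geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Griffin, Marklof and Osman recently found the limit distribution, its tail, and the limiting moments of the modulus of a Siegel theta sum with a random quadratic form. We give a short proof of their theorem that needs neither the Shale--Weil representation nor an explicit fundamental domain. Poisson summation turns the squared modulus into a signed sum over a symplectic lattice, and Siegel's mean value theorem controls the error in the tail. The argument removes the $\varepsilon$ from the exponent of the error term. It also applies to random diagonal forms, where it removes a factor $\log\log R$.
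\end{abstract}

\tableofcontents

\section{Introduction}

Fix a Schwartz function $f\in\mathcal S(\R^n)$. For $M>0$ and $X$ in the space $\Sym_n(\R)$ of real symmetric matrices, the associated Siegel theta sum is
\begin{equation}
S_f(M,X)=\sum_{\vm\in\Z^n}f(M^{-1}\vm)\,e\bigl(\tha X[\vm]\bigr).
\end{equation}
Here vectors are rows, $X[\vm]=\vm X\trans\vm$, and $e(x)=\exp(2\pi\ii x)$. We are interested in the distribution of $|S_f(M,X)|$ when $X$ is random and $M$ is large.

In one variable, limit laws go back to Jurkat and Van Horne \cite{JvH} and to Marklof \cite{Mar99}. In several variables, G\"otze and Gordin \cite{GG} obtained a limit law for Gaussian $f$, and Marklof and Welsh \cite{MW1,MW2} proved almost sure upper bounds by studying automorphic theta functions. Building on the latter work, Griffin, Marklof and Osman \cite{GMO} established the limit law for every $f$, together with its tail and the convergence of moments. Our purpose is to give a simpler proof of their result.

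The sum does not change when an integral symmetric matrix with even diagonal is added to $X$. Let $\T_\Theta$ be the resulting quotient torus, with Haar probability measure $m_\Theta$. We identify it with the box given by $X_{ii}\in[0,2)$ and $X_{ij}\in[0,1)$ for $i<j$. The diagonal matrices form a subtorus $\T_\Theta^\Diag$, with Haar probability measure $m_\Theta^\Diag$. Put
\begin{equation}
P_+f(\vx)=\tha\bigl(f(\vx)+f(-\vx)\bigr),\qquad
P_\square f(\vx)=2^{-n}\sum_{\veps\in\{\pm1\}^n}f(\varepsilon_1x_1,\dots,\varepsilon_nx_n).
\end{equation}

The following is \cite[Theorem 1.1]{GMO}, except that the error term there is $O(R^{-2(n+2)+\varepsilon})$.

\begin{theorem}\label{thm:main1}
For $n\geq2$ and $f\in\mathcal S(\R^n)$ there is a non-increasing, right-continuous function $\Psi_f:\R\to[0,1]$, equal to $1$ on $(-\infty,0)$, such that the following hold for all Borel probability measures $\lambda\ll m_\Theta$.
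\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Limit law.} If $\Psi_f$ is continuous at $R$, then
\begin{equation}
\lim_{M\to\infty}\lambda\bigl\{X\in\T_\Theta:M^{-n/2}|S_f(M,X)|>R\bigr\}=\Psi_f(R).
\end{equation}
\item \emph{Tail asymptotic.} With the constant $C_{n,f}$ of \eqref{eq:constant},
\begin{equation}\label{eq:tail1}
\Psi_f(R)=C_{n,f}R^{-2(n+1)}+O_{n,f}\bigl(R^{-2(n+2)}\bigr),\qquad R\to\infty.
\end{equation}
Moreover, $C_{n,f}>0$ exactly when $P_+f\neq0$.
\item \emph{Moments.} If $\lambda$ has bounded density and $0<\beta<2(n+1)$, then
\begin{equation}
\lim_{M\to\infty}\int_{\T_\Theta}\bigl(M^{-n/2}|S_f(M,X)|\bigr)^\beta\de\lambda(X)
=\beta\int_0^\infty R^{\beta-1}\Psi_f(R)\de R<\infty.
\end{equation}
For $\beta=2$ this number is $2\|P_+f\|_2^2$.
\end{enumerate}
\end{theorem}

With little extra work we also obtain \cite[Theorem 1.2]{GMO}, where the error term has an additional factor $\log\log R$. The case $n=2$ of the tail originates in \cite{Mar98}.

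\begin{theorem}\label{thm:main2}
For $n\geq2$ and $f\in\mathcal S(\R^n)$ there is a non-increasing, right-continuous function $\Psi_f^\Diag:\R\to[0,1]$, equal to $1$ on $(-\infty,0)$, such that the following hold for all Borel probability measures $\lambda\ll m_\Theta^\Diag$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Limit law.} Theorem~\ref{thm:main1}\,(i) holds with $\T_\Theta^\Diag$ and $\Psi_f^\Diag$ in place of $\T_\Theta$ and $\Psi_f$.
\item \emph{Tail asymptotic.} With the constant $C_{n,f}^\Diag$ of \eqref{eq:diag-constant},
\begin{equation}\label{eq:tail2}
\Psi_f^\Diag(R)=C_{n,f}^\Diag R^{-4}(\log R)^{n-1}+O_{n,f}\bigl(R^{-4}(\log R)^{n-2}\bigr),\qquad R\to\infty.
\end{equation}
Moreover, $C_{n,f}^\Diag>0$ exactly when $P_\square f\neq0$.
\item \emph{Moments.} With the same replacements, Theorem~\ref{thm:main1}\,(iii) holds for $0<\beta<4$. The value at $\beta=2$ is $2^n\|P_\square f\|_2^2$.
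\end{enumerate}
\end{theorem}

The proof in \cite{GMO} rests on the Shale--Weil representation, the transformation law of the theta function on the Jacobi group, and the fundamental domain and cusp estimates of \cite{MW1,MW2}. The tail is then extracted by estimating several regions of the cusp in turn. Two observations allow us to do without all of this.

First, only the modulus of the sum matters, and its square is exactly a signed sum of one Schwartz function over a symplectic lattice. The required invariance is then obvious, and the behaviour in the cusp follows from Poisson summation. Second, the error in this cusp estimate depends only on the shortest vector of a lattice in $\R^n$. All the error terms in the tail therefore come from one exceptional set, whose measure is bounded by a single application of Siegel's mean value theorem.

The lattice sum identity is not new in itself. It is a form of the expansion of the squared modulus of a Zak transform in values of the ambiguity function, familiar in time-frequency analysis; see \cite{Jan}. The corresponding inequality for Gaussian weights, obtained by Weyl differencing, is used by G\"otze \cite{Goe} and by Buterus, G\"otze, Hille and Margulis \cite{BGHM}. From \cite{GMO} we keep the general plan of equidistributing horospheres and unfolding the cusp to the Siegel parabolic subgroup. We indicate further debts as they occur, but no result of \cite{GMO,MW1,MW2} is used. The results of \cite{GMO} on one-parameter families and on sharp cut-offs are not treated here.

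Section~\ref{sec:lattice} introduces the lattice sum and describes it in the cusp. Section~\ref{sec:limit} proves parts (i) and (iii) of both theorems. The tails \eqref{eq:tail1} and \eqref{eq:tail2} are derived in Sections~\ref{sec:tail} and~\ref{sec:diag}.

\section{Theta sums as lattice sums}\label{sec:lattice}

In this section $n\geq1$. Implied constants may depend on $n$ and $f$. The group $G=\Sp(n,\R)$ acts on $\R^{2n}$ from the right and preserves the form $\omega((\vx,\vy),(\vx',\vy'))=\vx\cdot\vy'-\vy\cdot\vx'$. Let $\Gamma=\Sp(n,\Z)$, and let $\Gamma_2$ be the subgroup of matrices congruent to $I$ modulo $2$. For $X\in\Sym_n(\R)$, $B\in\GL(n,\R)$ and $Q\in\Un$ put
\[
u(X)=\matr{I}{X}{0}{I},\qquad
\ell(B)=\matr{B}{0}{0}{\trans B^{-1}},\qquad
k(Q)=\matr{\Re Q}{-\Im Q}{\Im Q}{\Re Q},
\]
and let $\Phi_M=\ell(M^{-1}I)$. Each $g\in G$ has an Iwasawa decomposition $g=u(X)\ell(B)k(Q)$, with $B$ upper triangular with positive diagonal. We write $Y=B\trans B$, so that $X+\ii Y$ is the corresponding point of the Siegel upper half-space. In these coordinates Haar measure is $(\det Y)^{-n-1}\de X\de Y\de Q$, where $\mathrm dQ$ is the Haar probability measure on $\Un$.

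We use four classical results. Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and let $\nu$ be the invariant probability measure on the space of lattices of covolume one in $\R^n$.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Mixing} \cite{Moo}. Right translation by $\Phi_M$ is mixing on $\Gamma_2\bs G$ as $M\to\infty$.
\item \emph{Transference} \cite{Ban}. If the shortest nonzero vector of a lattice in $\R^n$ has length $\rho$, then the dual lattice contains $n$ linearly independent vectors of length at most $n/\rho$.
\item \emph{Mean value theorem} \cite{Sie45}. For $n\geq2$ and $\psi\in L^1(\R^n)$, the $\nu$-average of $\sum_{\vz\in\Delta\setminus\{\vn\}}\psi(\vz)$ over lattices $\Delta$ is $\int_{\R^n}\psi$.
\item \emph{Volumes} \cite{Min,Sie43}. Modulo $\GL(n,\Z)$, the positive definite matrices of determinant at most $1$ have Lebesgue measure $\frac2{n+1}\prod_{j=2}^n\xi(j)$. Modulo $\Gamma$, the Siegel upper half-space has measure $2\prod_{j=1}^n\xi(2j)$ with respect to $(\det Y)^{-n-1}\de X\de Y$.
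\end{enumerate}

The ambiguity function of $f$ is
\begin{equation}
A(\vx,\vy)=\int_{\R^n}f(\vw+\tha\vx)\,\overline{f(\vw-\tha\vx)}\,e(\vw\cdot\vy)\de\vw .
\end{equation}
It is a partial Fourier transform of a Schwartz function, so $A\in\mathcal S(\R^{2n})$. For $\vp=(\va,\vb)\in\Z^{2n}$ let $\chi(\vp)=(-1)^{\va\cdot\vb}$, and define
\begin{equation}\label{eq:F}
F(g)=\Bigl|\sum_{\vp\in\Z^{2n}}\chi(\vp)A(\vp g)\Bigr|,\qquad g\in G.
\end{equation}
Since $\chi(\vp)$ depends only on $\vp$ modulo $2$, this is a continuous function on $\Gamma_2\bs G$.

\begin{proposition}\label{prop:identity}
We have $M^{-n}|S_f(M,X)|^2=F(u(X)\Phi_M)$.
\end{proposition}

\begin{proof}
Expanding the square gives
\[
|S_f(M,X)|^2=\sum_{\va\in\Z^n}\sum_{\vm\in\Z^n}
f\Bigl(\frac{\vm+\va}M\Bigr)\overline{f\Bigl(\frac{\vm}M\Bigr)}\,e\bigl(\va X\cdot(\vm+\tha\va)\bigr).
\]
Apply Poisson summation in $\vm$, with dual variable $\vb$, and substitute $\vm=M\vw-\tha\va$ in the resulting integrals. This yields
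\[
|S_f(M,X)|^2=M^n\sum_{\va,\vb\in\Z^n}(-1)^{\va\cdot\vb}A\bigl(M^{-1}\va,\,M(\va X+\vb)\bigr).
\]
The argument of $A$ is $(\va,\vb)u(X)\Phi_M$.
\end{proof}

Let $\calL=\{\vn\}\times\Z^n$. Its stabiliser $\Gamma_P$ in $\Gamma$ consists of the matrices $u(S)\ell(U)$ with $S\in\Sym_n(\Z)$ and $U\in\GL(n,\Z)$. In Iwasawa coordinates,
\begin{equation}\label{eq:points}
(\va,\vb)g=\bigl(\va B,\,(\va X+\vb)\trans B^{-1}\bigr)k(Q).
\end{equation}
We describe the cusp by the three functions
\begin{equation}
\delta(g)=\frac1{\det B},\qquad
\rho(g)=\min_{\va\in\Z^n\setminus\{\vn\}}|\va B|,\qquad
W(g)=W(Q)=\int_{\R^n}A\bigl((\vn,\vy)k(Q)\bigr)\de\vy .
\end{equation}
Let $V$ be the real span of $\calL g$. By \eqref{eq:points}, $\delta$ is the covolume of $\calL g$ in $V$, $\rho$ is the distance from $V$ to the remaining points of $\Z^{2n}g$, and $W$ is the integral of $A$ over $V$. Hence all three are functions on $\Gamma_P\bs G$.

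Suppose that $\Im Q$ is invertible. Then $Z=(\Im Q)^{-1}\Re Q$ is symmetric, and the substitution $\vx=\vy\Im Q$ gives $W(Q)=|\det\Im Q|^{-1}\int A(\vx,\vx Z)\de\vx$. Insert the definition of $A$ and take $\vw\pm\tha\vx$ as new variables. The integral factorises, and
\begin{equation}\label{eq:fresnel}
W(Q)=\frac{|\widetilde f(Z)|^2}{|\det\Im Q|},\qquad\text{where}\quad
\widetilde f(Z)=\int_{\R^n}f(\vv)\,e\bigl(\tha Z[\vv]\bigr)\de\vv .
\end{equation}
Such $Q$ are dense in $\Un$ and $W$ is continuous, so $W$ is nonnegative and bounded.

For $\gamma\in\Gamma$, let $\epsilon_\gamma=1$ if $\chi$ is identically $1$ on $\calL\gamma^{-1}$, and $\epsilon_\gamma=0$ otherwise. This depends only on $\gamma$ modulo $2$. The next lemma takes the place of the cusp asymptotics of \cite{MW1}.

\begin{lemma}\label{lem:cusp}
There is a constant $C_0\geq1$, depending on $n$ and $f$, such that for all $\gamma\in\Gamma$ and $g\in G$,
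\begin{equation}\label{eq:cusp}
\bigl|\delta(g)F(\gamma g)-\epsilon_\gamma W(g)\bigr|\leq C_0\,\rho(g)^{-2n-1}.
\end{equation}
In particular, with $C_1=\sup W+2^{2n+1}C_0$,
\begin{equation}\label{eq:upper}
\delta(g)F(\gamma g)\leq C_1\qquad\text{whenever }\rho(g)\geq\tha .
\end{equation}
\end{lemma}

\begin{proof}
We have $F(\gamma g)=|\sum_{\vp}\chi'(\vp)A(\vp g)|$ with $\chi'(\vp)=\chi(\vp\gamma^{-1})$. The rule
\[
\chi(\vp+\vp')=\chi(\vp)\chi(\vp')(-1)^{\omega(\vp,\vp')}
\]
also holds for $\chi'$, because $\gamma$ preserves $\omega$. Thus $\chi'$ is a character on $\calL$, say $\chi'(\vn,\vb)=(-1)^{\vr\cdot\vb}$ with $\vr\in\{0,1\}^n$, and
\[
\chi'(\va,\vb)=\chi'(\va,\vn)(-1)^{(\va+\vr)\cdot\vb}.
\]
Note that $\vr=\vn$ if and only if $\epsilon_\gamma=1$.

Put $K_Q(\vx,\vv)=\int A((\vx,\vy)k(Q))\,e(-\vy\cdot\vv)\de\vy$. By \eqref{eq:points} and Poisson summation in $\vb$,
\[
\delta(g)\sum_{\vp}\chi'(\vp)A(\vp g)
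=\sum_{\va\in\Z^n}\ \sum_{\vc\in\Z^n+\frac12(\va+\vr)}\chi'(\va,\vn)\,e(\va X\cdot\vc)\,K_Q(\va B,\vc B).
\]
The term with $\va=\vc=\vn$ is present exactly when $\vr=\vn$, and it equals $W(Q)$. In the other terms, the arguments of $K_Q$ are distinct nonzero points of the lattice $\tha(\Z^nB\times\Z^nB)$, whose shortest nonzero vector has length $\rho/2$. By packing, this lattice has $O((t/\rho)^{2n})$ nonzero points of length at most $t$. Since $A$ is Schwartz and $\Un$ is compact, $K_Q(\vz)\ll|\vz|^{-2n-1}$ uniformly in $Q$. Summing over dyadic ranges of $|\vz|$, the other terms contribute $O(\rho^{-2n-1})$.
\end{proof}

The following is all the reduction theory we need. Part (i) is Siegel's classical argument, and part (ii) is the counterpart of \cite[Lemma 6.2]{GMO}.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[label=\textup{(\roman*)}]
\item On each orbit $\Gamma g$ the function $\delta$ attains a minimum, and $\rho\geq\tha$ at every point where it does.
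\item If $\gamma\in\Gamma$, $\rho(g)>n$ and $\rho(\gamma g)>n$, then $\gamma\in\Gamma_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each value $\delta(\gamma g)$ is the length of a nonzero vector of the lattice $\bigwedge^n(\Z^{2n}g)$, so the minimum is attained, say at $g$. After multiplying $g$ on the left by an element of $\Gamma_P$, we may assume that $\rho(g)^2=Y_{11}$ and $|X_{11}|\leq\tha$. For $\gamma=\smatr{*}{*}{C}{D}$, the transformation rule for $\det Y$ reads
\[
\delta(\gamma g)=|\det(C(X+\ii Y)+D)|\,\delta(g).
\]
Let $\gamma$ act as $\smatr{0}{-1}{1}{0}$ on the coordinates $(x_1,y_1)$ and fix the others. The determinant is then $X_{11}+\ii Y_{11}$. By minimality its modulus is at least $1$, so $Y_{11}\geq\sqrt3/2$.

(ii) Suppose $\rho(g)>n$. By \eqref{eq:points}, $|\vp g|>1$ for all $\vp\in\Z^{2n}\setminus\calL$. Also, $\calL g$ is isometric to the dual of $\Z^nB$, so by (B) it contains $n$ independent vectors of length less than $1$. Hence the set $\{\vp\in\Z^{2n}:|\vp g|<1\}$ spans $\{\vn\}\times\R^n$. The same holds for $\gamma g$, and the two sets differ by the action of $\gamma$. So $\gamma$ preserves $\{\vn\}\times\R^n$.
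\end{proof}

Let $\mu$ be the Haar measure on $G$ for which $\Gamma\bs G$ has mass one. We use the same letter for the measures it induces on $\Gamma\bs G$ and $\Gamma_P\bs G$. For a lattice $\Delta$, let $\rho_0(\Delta)$ be the length of its shortest nonzero vector.

\begin{lemma}\label{lem:measure}
Put $c_n=\prod_{j=2}^n\xi(j)\big/\prod_{j=1}^n\xi(2j)$. For every Borel function $\phi\geq0$,
\[
\int_{\Gamma_P\bs G}\phi(\delta,\rho,W)\de\mu
=c_n\int_{\Un}\int\!\!\int_0^\infty\phi\bigl(s,\,s^{-1/n}\rho_0(\Delta),\,W(Q)\bigr)\,s^n\de s\de\nu(\Delta)\de Q .
\]
\end{lemma}

\begin{proof}
Both $\Gamma$ and $\Gamma_P$ act on the half-space with kernel $\{\pm I\}$, and $W(-Q)=W(Q)$. So the left side is an integral over $Q\in\Un$, over $X$ modulo $\Sym_n(\Z)$, and over $Y$ modulo $\GL(n,\Z)$, divided by the second volume in (D). The variable $X$ contributes a factor $1$.

The measure $(\det Y)^{-n-1}\de Y$ is Lebesgue measure in the variable $Y^{-1}$, and $\det Y^{-1}=\delta^2$. By scaling and the first volume in (D), we get $\mu\{\delta\leq s\}=c_ns^{n+1}/(n+1)$. Finally, this Lebesgue measure is the product of a radial measure and an $\SL(n,\R)$-invariant measure on the matrices of determinant one. Hence the lattice $\Delta=\delta^{1/n}\Z^nB$, taken up to isometry, is distributed according to $\nu$, independently of $\delta$.
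\end{proof}

\section{Limit theorems and convergence of moments}\label{sec:limit}

Let $\mu_2$ be the invariant probability measure on $\Gamma_2\bs G$, and define
\begin{equation}
\Psi_f(R)=\mu_2\{F^{1/2}>R\},\qquad R\in\R .
\end{equation}
This function is non-increasing and right-continuous, equals $1$ for $R<0$, and does not involve $\lambda$.

Consider the height $H(g)=\max_{\gamma\in\Gamma}\delta(\gamma g)^{-1}$. It has three properties:
\begin{equation}\label{eq:height}
F\leq C_1H,\qquad H(g)\leq\|h\|^nH(gh),\qquad \mu_2\{H>T\}\ll T^{-n-1},
\end{equation}
where $\|h\|$ is the operator norm of $h\in G$. The first follows from \eqref{eq:upper} and Lemma~\ref{lem:reduction}\,(i). The second holds because $h$ expands $n$-dimensional volumes by at most $\|h\|^n$. The third follows from Lemma~\ref{lem:measure}, since $\{H>T\}\subset\Gamma\bs G$ is the image of $\{\delta<1/T\}\subset\Gamma_P\bs G$. In particular, $H^\sigma$ is integrable for $0<\sigma<n+1$.

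Let $\lambda_M$ be the distribution of the point $\Gamma_2u(X)\Phi_M$ when $X$ has distribution $\lambda$ on the box $\T_\Theta$. The next proposition is Margulis's thickening argument, which is used in the same way in \cite[Section 3]{GMO}.

\begin{proposition}\label{prop:equi}
If $\lambda\ll m_\Theta$, then $\lambda_M\to\mu_2$ weakly as $M\to\infty$. If $\lambda$ has bounded density, then also $\sup_{M\geq1}\int H^\sigma\de\lambda_M<\infty$ for $0<\sigma<n+1$.
\end{proposition}

\begin{proof}
Let $P^-<G$ be the group of block lower triangular matrices. For $0<\eta\leq\tha$, let $U_\eta$ be the set of $h\in P^-$ at Hilbert--Schmidt distance less than $\eta$ from $I$. Let $\mathrm dh$ be a Haar measure on $P^-$ giving $U_\eta$ mass one. For $h\in U_\eta$ and $M\geq1$, the element $h_M=\Phi_M^{-1}h\Phi_M$ again lies in $U_\eta$, since conjugation only multiplies the lower left block by $M^{-2}$.

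The map $(X,h)\mapsto u(X)h$ is a diffeomorphism from $\Sym_n(\R)\times P^-$ onto an open subset of $G$, and $\T_\Theta\times U_\eta$ is relatively compact. So the image of $\mathrm d\lambda\de h$ in $\Gamma_2\bs G$ has a probability density $w$ with respect to $\mu_2$, and $w$ is bounded if the density of $\lambda$ is. For bounded or nonnegative $\phi$ we obtain
\begin{equation}\label{eq:thicken}
\int_{U_\eta}\int\phi(xh_M)\de\lambda_M(x)\de h=\int\phi(x\Phi_M)\,w(x)\de\mu_2(x).
\end{equation}

Let $\phi$ be continuous with compact support. By (A), the right side tends to $\int\phi\de\mu_2$. By uniform continuity, the left side differs from $\int\phi\de\lambda_M$ by an amount that tends to zero with $\eta$, uniformly in $M$. Thus $\int\phi\de\lambda_M\to\int\phi\de\mu_2$. Since $\mu_2$ is a probability measure, this gives weak convergence.

Now take $\phi=H^\sigma$ and $\eta=\tha$. By \eqref{eq:height}, the left side of \eqref{eq:thicken} is at least $2^{-n\sigma}\int H^\sigma\de\lambda_M$. The right side is at most $\|w\|_\infty\int H^\sigma\de\mu_2$.
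\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}\,(i) and (iii)]
As $F$ is continuous, part (i) follows from Propositions~\ref{prop:identity} and~\ref{prop:equi}. For (iii), choose $\sigma$ with $\beta/2<\sigma<n+1$. Since $F\leq C_1H$, the integrals $\int F^\sigma\de\lambda_M$ are bounded. So $F^{\beta/2}$ is uniformly integrable, and
\[
\int F^{\beta/2}\de\lambda_M\longrightarrow\int F^{\beta/2}\de\mu_2=\beta\int_0^\infty R^{\beta-1}\Psi_f(R)\de R<\infty .
\]
The limit does not depend on $\lambda$, so for $\beta=2$ we may compute it with $\lambda=m_\Theta$, as in \cite{GMO}. The characters $X\mapsto e(\tha X[\vm])$ and $X\mapsto e(\tha X[\vm'])$ agree only when $\vm'=\pm\vm$. By orthogonality, the second moment is a Riemann sum, up to $O(M^{-n})$, for
\[
\int_{\R^n}f(\vx)\,\overline{f(\vx)+f(-\vx)}\de\vx=2\|P_+f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,(i) and (iii)]
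Let $G'\simeq\SL(2,\R)^n$ be the subgroup of $G$ whose $j$th factor acts on the coordinates $(x_j,y_j)$. We denote intersections of subgroups with $G'$ by a prime. For diagonal $X$ we have $u(X)\Phi_M\in G'$. Set $\Psi_f^\Diag(R)=\mu_2'\{F^{1/2}>R\}$, where $\mu_2'$ is the invariant probability measure on $\Gamma_2'\bs G'$.

On $G'$, the function $\delta$ is the product, and $\rho$ the minimum, of the corresponding functions on the $n$ factors. Thus $H'(g)=\max_{\gamma\in\Gamma'}\delta(\gamma g)^{-1}$ is a product of $n$ heights on $\SL(2,\R)$, and $(H')^\sigma$ is integrable for $0<\sigma<2$. Lemma~\ref{lem:reduction}\,(i) in each factor and \eqref{eq:upper} give $F\leq C_1H'$ on $G'$. Translation by $\Phi_M$ is mixing on each factor of $\Gamma_2'\bs G'$, hence on the product.

The two preceding proofs therefore apply to $G'$, $H'$ and $P^-\cap G'$, with the range $\sigma<2$. In the second moment, two characters now agree when $m_j'=\pm m_j$ for every $j$. Vectors with a zero coordinate contribute $O(M^{-1})$, and the limit is $2^n\int f\,\overline{P_\square f}=2^n\|P_\square f\|_2^2$.
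\end{proof}

\section{Tail asymptotic for generic \texorpdfstring{$X$}{X}}\label{sec:tail}

We now prove Theorem~\ref{thm:main1}\,(ii), in the following form.

\begin{theorem}\label{thm:tail}
For $n\geq2$ and all $R>0$ we have $\Psi_f(R)=C_{n,f}R^{-2(n+1)}+O(R^{-2(n+2)})$, where
\begin{equation}\label{eq:constant}
C_{n,f}=\frac{2}{(n+1)(2^n+1)}\,\frac{\prod_{j=2}^n\xi(j)}{\prod_{j=1}^n\xi(2j)}\int_{\Un}W(Q)^{n+1}\de Q .
\end{equation}
This constant vanishes if and only if $P_+f=0$.
\end{theorem}

\begin{remark}\label{rem:same}
The constant in \cite[Theorem 6.1]{GMO} is \eqref{eq:constant} with $|f_Q(\vn)|^2$ in place of $W(Q)$, where $f_Q$ is the image of $f$ under the Shale--Weil operator of $k(Q)$. These two quantities are equal. Indeed, when $\Im Q$ is invertible,
\[
k(Q)=u\bigl(\Re Q\,(\Im Q)^{-1}\bigr)\,\ell\bigl(\trans(\Im Q)^{-1}\bigr)\,k(\ii I)\,u(Z).
\]
Up to phases, the factors act, from right to left, as multiplication by $e(\tha Z[\vv])$, the Fourier transform, a unitary dilation, and multiplication by a function of modulus one. Evaluation at $\vn$ gives \eqref{eq:fresnel}. This comparison plays no part in the proofs.
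\end{remark}

\begin{lemma}\label{lem:kappa}
For $n\geq1$, the mean of $\epsilon_\gamma$ over $\gamma\in\Gamma_2\bs\Gamma$ is $\kappa_n=2/(2^n+1)$.
\end{lemma}

\begin{proof}
As $\chi$ is a character on $\calL\gamma^{-1}$, we have $\epsilon_\gamma=2^{-n}\sum_{\vb\in\{0,1\}^n}\chi((\vn,\vb)\gamma^{-1})$. The group $\Gamma$ is transitive on primitive vectors. So for $\vb\neq\vn$, the vector $(\vn,\vb)\gamma^{-1}$ is uniformly distributed over the nonzero elements of $(\Z/2\Z)^{2n}$. The sum of $\chi$ over $(\Z/2\Z)^{2n}$ is $2^n$, so its mean over the nonzero elements is $(2^n-1)/(4^n-1)=1/(2^n+1)$. Hence $\kappa_n=2^{-n}\bigl(1+\frac{2^n-1}{2^n+1}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Put $T=R^2$, and let $\phi_T(g)$ be the proportion of $\gamma\in\Gamma_2\bs\Gamma$ for which $F(\gamma g)>T$. Then $\phi_T$ is $\Gamma$-invariant and $\Psi_f(R)=\int_{\Gamma\bs G}\phi_T\de\mu$. By Lemma~\ref{lem:reduction}, the projection $\Gamma_P\bs G\to\Gamma\bs G$ is injective on $\{\rho>n\}$ and maps $\{\rho\geq\tha\}$ onto $\Gamma\bs G$. Therefore
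\begin{equation}\label{eq:sandwich}
\int_{\Gamma_P\bs G}\ind_{\{\rho>n\}}\,\phi_T\de\mu\ \leq\ \Psi_f(R)\ \leq\ \int_{\Gamma_P\bs G}\ind_{\{\rho\geq1/2\}}\,\phi_T\de\mu .
\end{equation}

Let $E_T\subset\Gamma_P\bs G$ be the set on which $T\delta\leq C_1$ and at least one of the inequalities
\begin{equation}\label{eq:exceptional}
\rho\leq n,\qquad T\delta\leq C_0\rho^{-2n-1},\qquad |T\delta-W|\leq C_0\rho^{-2n-1}
\end{equation}
holds. We claim that outside $E_T$ both integrands in \eqref{eq:sandwich} equal $\kappa_n\ind_{\{T\delta<W\}}$. If $T\delta>C_1$, all three functions vanish, by \eqref{eq:upper} and because $W\leq C_1$. Otherwise $\rho>n$, and the distance from $T\delta$ to each of $0$ and $W$ exceeds the error in \eqref{eq:cusp}. So $F(\gamma g)>T$ if and only if $\epsilon_\gamma W>T\delta$, and the claim follows from Lemma~\ref{lem:kappa}.

All three functions take values in $[0,1]$, so
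\begin{equation}\label{eq:main-error}
\bigl|\Psi_f(R)-\kappa_n\,\mu\{T\delta<W\}\bigr|\leq\mu(E_T).
\end{equation}
By Lemma~\ref{lem:measure}, the main term is exactly
\[
\kappa_nc_n\int_{\Un}\int_0^{W(Q)/T}s^n\de s\de Q=C_{n,f}\,T^{-n-1}.
\]

To estimate $\mu(E_T)$, we use Lemma~\ref{lem:measure} again. Fix $Q$ and $\Delta$, and put $t=T^{1/n}\rho_0(\Delta)$. On $E_T$ we have $Ts\in[0,C_1]$, and consequently $\rho=s^{-1/n}\rho_0(\Delta)\geq C_1^{-1/n}t$. If $t>nC_1^{1/n}$, the first inequality in \eqref{eq:exceptional} fails, and the other two confine $Ts$ to two intervals of length $O(t^{-2n-1})$. For every $t$, therefore, $Ts$ ranges over a subset of $[0,C_1]$ of measure $O(\min\{1,t^{-2n-1}\})$. The integral of $s^n$ over the corresponding set of $s$ is $O(T^{-n-1}\min\{1,t^{-2n-1}\})$.

Put $\psi(\vz)=\min\{1,|\vz|^{-2n-1}\}$. Bounding the contribution of the shortest vector by the sum over all nonzero vectors, and applying (C), we find
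\[
\mu(E_T)\ll T^{-n-1}\int\sum_{\vz\in\Delta\setminus\{\vn\}}\psi(T^{1/n}\vz)\de\nu(\Delta)
=T^{-n-2}\int_{\R^n}\psi(\vz)\de\vz\ll T^{-n-2}.
\]
This proves the asymptotic formula. The last assertion of the theorem is the next lemma.
\end{proof}

\begin{lemma}\label{lem:positive}
The function $W$ vanishes identically on $\Un$ if and only if $P_+f=0$.
\end{lemma}

\begin{proof}
We shorten the argument of \cite[Lemma 6.7]{GMO}. Every $Z\in\Sym_n(\R)$ occurs in \eqref{eq:fresnel}, as one sees by taking $Q=(I+Z^2)^{-1/2}(Z+\ii I)$. So $W\equiv0$ if and only if $\widetilde f\equiv0$, which certainly holds when $f$ is odd.

Conversely, $\widetilde f$ is, up to scaling, the Fourier transform of the image of the complex measure $f(\vv)\de\vv$ under the map $\vv\mapsto N=\trans\vv\,\vv\in\Sym_n(\R)$. If $\widetilde f\equiv0$, this image measure is zero. Integrating the bounded continuous function $N\mapsto\cos(2\pi|N[\vy]|^{1/2})$ against it gives $\int f(\vv)\cos(2\pi\vv\cdot\vy)\de\vv=0$ for all $\vy$. Thus the Fourier transform of $P_+f$ vanishes.
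\end{proof}

The proof of Theorem~\ref{thm:main1} is now complete.

\section{Tail asymptotic for diagonal \texorpdfstring{$X$}{X}}\label{sec:diag}

Let $\T_K$ be the group of diagonal matrices in $\Un$. In this section $\mathrm dQ$ is its Haar probability measure.

\begin{theorem}\label{thm:diag-tail}
For $n\geq2$, formula \eqref{eq:tail2} holds with
\begin{equation}\label{eq:diag-constant}
C_{n,f}^\Diag=\frac{2^{3n-2}}{\pi^n(n-1)!}\int_{\T_K}W(Q)^2\de Q .
\end{equation}
This constant vanishes if and only if $P_\square f=0$.
\end{theorem}

By Remark~\ref{rem:same}, this is the constant of \cite[Theorem 7.1]{GMO}.

\begin{proof}
On $G'$ the matrices $X$, $Y$ and $Q$ are diagonal. Put $s_j=Y_{jj}^{-1/2}$, so that $\delta=s_1\cdots s_n$ and $\rho^{-1}=\max_js_j$. The modular surface has area $\pi/3$. So the Haar measure $\mu'$ giving $\Gamma'\bs G'$ mass one becomes, on $\Gamma_P'\bs G'$ and after integrating out $X$,
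\[
(6/\pi)^n\prod_{j=1}^ns_j\de s_j\ \de Q .
\]

Let $T=R^2$ be large. We repeat the proof of \eqref{eq:main-error} on $G'$, applying Lemmas~\ref{lem:reduction} and~\ref{lem:kappa} to each factor $\SL(2,\R)$. The threshold $\rho>n$ becomes $\rho>1$. Since $\epsilon_\gamma$ is a product over the factors, its mean becomes $(2/3)^n$. The result is
\begin{equation}\label{eq:diag-main-error}
\bigl|\Psi_f^\Diag(R)-(2/3)^n\mu'\{T\delta<W,\ \rho>1\}\bigr|\leq\mu'(E_T').
\end{equation}
Here $E_T'$ is the set on which $\rho\geq\tha$, $T\delta\leq C_1$, and one of the inequalities \eqref{eq:exceptional} holds, with the first replaced by $\rho\leq1$.

The image of $\prod_js_j\de s_j$ on $(0,1)^n$ under $\delta$ has density $s(\log\frac1s)^{n-1}/(n-1)!$. Uniformly for bounded $W\geq0$, the substitution $s=v/T$ gives
\[
\int_0^{W/T}s\bigl(\log\tfrac1s\bigr)^{n-1}\de s=\frac{W^2(\log T)^{n-1}}{2T^2}+O\Bigl(\frac{(\log T)^{n-2}}{T^2}\Bigr).
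\]
Multiplying by $(4/\pi)^n/(n-1)!$ and integrating over $Q$, we obtain the right side of \eqref{eq:tail2}.

It remains to show that $\mu'(E_T')\ll T^{-2}(\log T)^{n-2}$. We estimate the part of $E_T'$ on which $s_1=\max_js_j$, the other parts being treated in the same way. In the variables $s_1,\dots,s_{n-1}$ and $s=s_1\cdots s_n$, we have
\[
\prod_{j=1}^ns_j\de s_j=s\de s\prod_{j=1}^{n-1}\frac{\mathrm ds_j}{s_j}.
\]
On $E_T'$ every $s_j$ lies in $[2^{1-n}s,2]$, and $s\leq C_1/T$. Integration over $s_2,\dots,s_{n-1}$ therefore leaves a weight of at most $s(\log(2^n/s))^{n-2}\ll T^{-1}(\log T)^{n-2}$. For fixed $s_1$ and $Q$, the variable $Ts$ lies in a set of measure $O(s_1)$: this set is $[0,C_1]$ if $s_1\geq1$, and a union of two intervals of length $O(s_1^{2n+1})$ otherwise. The measure of this part of $E_T'$ is thus
\[
\ll T^{-2}(\log T)^{n-2}\int_0^2s_1\,\frac{\mathrm ds_1}{s_1}\ll T^{-2}(\log T)^{n-2}.
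\]

Finally, as in Lemma~\ref{lem:positive}, $W$ vanishes on $\T_K$ if and only if $\widetilde f$ vanishes on diagonal matrices. On such matrices $\widetilde f$ depends only on $P_\square f$, so it vanishes if $P_\square f=0$. Conversely, if it vanishes, then the image of $f(\vv)\de\vv$ under $\vv\mapsto(v_1^2,\dots,v_n^2)$ is zero. Hence $\int f(\vv)\prod_j\cos(2\pi v_jy_j)\de\vv=0$ for all $\vy$, and this integral is the Fourier transform of $P_\square f$.
\end{proof}

\end{document}
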